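\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Kneser}{Kneser}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf A Linear Threshold for the Treewidth of the Kneser Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood proved that the Kneser graph $\Kneser(n,k)$ has treewidth $\binom{n-1}{k}-1$ when $n$ is at least quadratic in $k$, and conjectured that $n\geq 3k$ is enough. We prove that the formula holds whenever $n\geq 6k-4$. We also disprove the conjecture for every $k\geq 3$, and show that for large $k$ the formula fails throughout the range $2k<n\leq 3.94k$. Along the way we prove a stability theorem for cross-intersecting families of unequal size.
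\end{abstract}

\section{Introduction}
\label{section:intro}

A \emph{tree decomposition} of a graph $G$ consists of a tree and, for each node $t$ of the tree, a \emph{bag} $X_t\subseteq V(G)$, such that
\begin{itemize}
\item the nodes whose bags contain a given vertex form a non-empty subtree, and
\item the two ends of each edge lie together in some bag.
\end{itemize}
Its \emph{width} is $\max_t|X_t|-1$, and the \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$. This parameter goes back to Halin \cite{Halin} and to Robertson and Seymour \cite{GMII}, and is central to both structural and algorithmic graph theory.

Write $[n]=\{1,\dots,n\}$, and write $\binom{S}{k}$ for the family of $k$-element subsets, or \emph{$k$-sets}, of $S$. The vertices of the \emph{Kneser graph} $\Kneser(n,k)$ are the $k$-sets of $[n]$, and its edges are the disjoint pairs. By the Erd\H{o}s-Ko-Rado Theorem \cite{EKR}, its independence number is $\binom{n-1}{k-1}$ when $n\geq 2k$.

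Harvey and Wood \cite{HW} used a maximum independent set to show that $\tw(\Kneser(n,k))\leq\binom{n-1}{k}-1$ for $k\geq2$ and $n\geq 2k+1$. They proved equality for $k\geq 3$ and $n\geq 4k^2-4k+3$, and for $k=2$ and $n\geq 6$. They observed that equality fails for $n\leq 3k-2$, and conjectured that it holds for all $n\geq 3k$. Their theorem has been extended to generalised Kneser graphs by Liu, Cao and Lu \cite{LCL} and by Metsch \cite{Metsch}. For the Kneser graph itself we know of no subquadratic bound on $n$; see \cite{BCHR} for a recent discussion. Our main result gives a linear bound.

\begin{theorem}
\label{theorem:main}
If $k\geq 3$ and $n\geq 6k-4$, then
$$\tw(\Kneser(n,k))=\binom{n-1}{k}-1.$$
\end{theorem}

The conjectured bound $n\geq 3k$, however, is wrong for every $k\geq3$.

\begin{theorem}
\label{theorem:false}
If $k\geq 3$ and $2k+1\leq n\leq 3k$, then $\tw(\Kneser(n,k))<\binom{n-1}{k}-1$.
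\end{theorem}

For example, $\Kneser(9,3)$ has treewidth at most $54$, rather than the conjectured $55$. For large $k$ the failure extends much further. The polynomial
$$h(p)=p^5-3p^4+4p^3-5p^2+5p-1$$
is increasing on $[0,\frac12]$, and has one root $p_0=0.25349\ldots$ there. Let $c_0=1/p_0=3.944\ldots$.

\begin{theorem}
\label{theorem:asymptotic}
Fix $c<c_0$. If $k$ is sufficiently large and $2k+1\leq n\leq ck$, then $\tw(\Kneser(n,k))<\binom{n-1}{k}-1$.
\end{theorem}

Theorems~\ref{theorem:false} and \ref{theorem:asymptotic} are proved in Section~\ref{section:upper}. We do not determine the exact threshold between these ranges and that of Theorem~\ref{theorem:main}; see Section~\ref{section:open}.

Two families are \emph{cross-intersecting} if every member of one meets every member of the other. The lower bound in \cite{HW} comes from showing that every balanced separator of the Kneser graph has at least $\binom{n-1}{k}$ vertices. That statement really needs $n$ to be quadratic in $k$. Indeed, Huang \cite{Huang} and Frankl and Kupavskii \cite{FKdisjoint} found disjoint cross-intersecting families of $k$-sets, each of size greater than $\frac12\binom{n-1}{k-1}$, whenever $2k<n\leq(\log_2e)(k^2-2k)+1$. We therefore use two separators from the same tree decomposition. The first is balanced in the usual sense, and serves only to single out an element of $[n]$, by the following theorem.

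\begin{theorem}
\label{theorem:stability}
Let $k\geq3$ and $n\geq 6k-4$. Let $A,B\subseteq\binom{[n]}{k}$ be cross-intersecting, with $|A|+|B|>\binom{n-1}{k-1}$ and $|A|,|B|>\frac13\binom{n-1}{k-1}$. Then some $i\in[n]$ is avoided by fewer than $\binom{n-4}{k-3}$ members of one family and by fewer than $\binom{n-3}{k-2}$ members of the other.
\end{theorem}

The second separator is balanced with respect to the sets avoiding $i$, and it is this one that we show to be large.

Theorem~\ref{theorem:stability} is a relative of the diversity theorem of Frankl and Kupavskii \cite{FKdiversity}, which does not apply to families this small when $n$ is near $6k$. The strategy of its proof, tracking the sets that avoid an element through a sequence of shifts, comes from \cite{FKdiversity} and from Kupavskii and Zakharov \cite{KZ}. We prove Theorem~\ref{theorem:stability} in Section~\ref{section:cross} and Theorem~\ref{theorem:main} in Section~\ref{section:lower}.

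\section{Basic Definitions and Preliminaries}
\label{section:prelim}

Throughout, $G=\Kneser(n,k)$ with $k\geq3$ and $n\geq2k+1$. We abbreviate
$$\alpha=\binom{n-1}{k-1},\quad z=\binom{n-2}{k-2},\quad v=\binom{n-3}{k-2},\quad w=\binom{n-4}{k-2},\quad u=\binom{n-4}{k-3}.$$
Note that $v=u+w$ and $|V(G)|-\alpha=\binom{n-1}{k}$. The \emph{trace} of a set $F$ on $[s]$ is $F\cap[s]$.

A \emph{separation} of a graph $H$ is a partition $(A,X,B)$ of $V(H)$ with no edge between $A$ and $B$, where parts may be empty. For $Z\subseteq V(H)$, it is \emph{$Z$-balanced} if each of $A$ and $B$ contains at least a third of $Z-X$. We need the following refinement of the separator theorem of Robertson and Seymour \cite{GMII}.

\begin{lemma}
\label{lemma:sep}
Every graph $H$ has a non-empty collection $\mathcal X$ of vertex sets, each of size at most $\tw(H)+1$, with the following property. For all $X_0\in\mathcal X$ and $Z\subseteq V(H)$, there is a $Z$-balanced separation $(A,X,B)$ with $X\in\mathcal X$ and $|Z-X|\leq 2|Z-X_0|$.
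\end{lemma}

\begin{proof}
Take a tree decomposition of minimum width. Subdivide each edge $st$ of the tree, first deleting the vertices of $X_s-X_t$ one at a time and then adding those of $X_t-X_s$. In this way we may assume that adjacent bags have symmetric difference of size at most one. Let $\mathcal X$ be the collection of bags.

For adjacent nodes $s,t$, let $C(s,t)$ be the set of vertices appearing only in bags on the $t$-side of the edge $st$. For fixed $s$, these sets partition $V(H)-X_s$, and no edge joins two of them. Write $s\to t$ if $2|Z\cap C(s,t)|\geq|Z-X_s|+1$.

We cannot have both $s\to t$ and $t\to s$. To see this, let
$$m=|Z-(X_s\cap X_t)|=|Z\cap C(s,t)|+|Z\cap C(t,s)|.$$
Then $|Z-X_s|+|Z-X_t|\geq 2m-1$, so the two arrows together would give $2m\geq 2m+1$.

Hence, starting at a node $s_0$ with bag $X_0$ and following arrows, we obtain a path $s_0\to\dots\to s_r$ whose last node has no outgoing arrow. Let $X=X_{s_r}$. If $r=0$ then $X=X_0$. Otherwise $C(s_{r-1},s_r)\subseteq C(s_0,s_1)\subseteq V(H)-X_0$, and so
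$$|Z-X|\leq|Z-X_{s_{r-1}}|+1\leq2|Z\cap C(s_{r-1},s_r)|\leq2|Z-X_0|.$$

Each $C(s_r,t)$ contains at most half of $Z-X$. If one of them contains at least a third, let $A$ be that set. Otherwise let $A$ be a minimal union of them containing at least a third. In both cases $A$ contains at most two thirds of $Z-X$, and we take $B=V(H)-X-A$.
\end{proof}

In the \emph{lexicographic order}, $E$ precedes $F$ if the least element of their symmetric difference lies in $E$. We use Hilton's form of the Kruskal-Katona Theorem.

\begin{theorem}[\cite{Kruskal,Katona}; see \cite{FKdiversity} for this form]
\label{theorem:kk}
Let $m\geq a+b$, and let $P\subseteq\binom{[m]}{a}$ and $Q\subseteq\binom{[m]}{b}$ be cross-intersecting. Then the lexicographic initial segments of $\binom{[m]}{a}$ and $\binom{[m]}{b}$ of sizes $|P|$ and $|Q|$ are cross-intersecting.
\end{theorem}

Let $I,J\subseteq[n]$ be disjoint non-empty sets with $|I|=|J|$ and $\min I<\min J$. The \emph{$(I,J)$-shift} of a family $A$ replaces each $F\in A$ satisfying $F\cap(I\cup J)=J$ by $(F-J)\cup I$, unless that set is already in $A$. A shift preserves $|A|$, and each replaced set moves earlier in the lexicographic order. The next lemma is due to Daykin \cite{Daykin}; we include the short proof, following \cite{FKdiversity}.

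\begin{lemma}
\label{lemma:shift}
Let $A,B\subseteq\binom{[n]}{k}$ be cross-intersecting and not both initial segments. Then some shift, applied to both families, changes at least one of them and leaves them cross-intersecting.
\end{lemma}

\begin{proof}
If a family contains $F$ but not an earlier $k$-set $E$, then the $(E-F,F-E)$-shift changes it. Among the shifts that change $A$ or $B$, choose one with $|I|$ minimum.

Suppose the shifted families contain disjoint sets $E'$ and $F$ respectively. By symmetry, assume $E'=(E-J)\cup I$ is new, where $E\in A$. Then $F\cap I=\emptyset$, so $F$ is not new, and $J'=F\cap J=F\cap E$ is non-empty. If $J'=J$ then, since $F$ was not replaced, $(F-J)\cup I\in B$. This set is disjoint from $E$, a contradiction. Otherwise let $I'$ consist of the $|J'|$ least elements of $I$. By minimality the $(I',J')$-shift fixes $A$, so $(E-J')\cup I'\in A$. This set is disjoint from $F$, again a contradiction.
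\end{proof}

\section{Upper Bounds for Treewidth}
\label{section:upper}

In this section all traces are on $[4]$. Let $X_0$ be the set of vertices whose trace has at most one element. Let $T$ range over $\{1,2\},\{1,3\},\{1,4\}$, and let $T'=[4]-T$. Every edge of $G-X_0$ joins a vertex of trace $T$ to a vertex of trace $T'$, for some $T$. Both of our constructions treat the three choices of $T$ in separate branches of the tree.

\begin{lemma}
\label{lemma:simple}
$\tw(G)\leq\binom{n-1}{k}-1-\left(2w+u-\binom{n-4}{k-1}\right)$.
\end{lemma}

\begin{proof}
Take a root with bag $X_0$. For each $T$, give the root a child whose bag $X_T$ consists of $X_0$ and all vertices of trace $T$. The vertices not yet used have trace $\{2,3\}$, $\{2,4\}$, $\{3,4\}$, or a trace of size at least three, so they form an independent set. The neighbours of such a vertex $F$ all lie in a single bag $X_T$. Attach to the node of that bag a leaf whose bag consists of $F$ and its neighbours. The result is a tree decomposition. Some vertex of $X_0$ meets $F$, so the leaf bag is no larger than $X_T$.

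The number of vertices outside $X_T$ is $5w+4u+\binom{n-4}{k-4}$. Counting the sets that contain $1$ by their traces gives $\alpha=\binom{n-4}{k-1}+3w+3u+\binom{n-4}{k-4}$. The bound follows by subtracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:false}]
Since $n\leq3k$, we have $\binom{n-4}{k-1}=\frac{n-k-2}{k-1}\,w\leq2w$. Since $k\geq3$, we have $u\geq1$. Now apply Lemma~\ref{lemma:simple}.
\end{proof}

To prove Theorem~\ref{theorem:asymptotic}, we introduce the vertices of trace $T$ gradually, and discard vertices of $X_0$ as soon as they are no longer needed. The next lemma controls the cost of doing so.

Fix $p\in(0,1)$ and let $q=1-p$. For a finite set $L$ of integers and a family $\D$ of subsets of $L$, let $\mu(\D)=\sum_{S\in\D}p^{|S|}q^{|L|-|S|}$. Let $\D^*$ be the family of subsets of $L$ that meet every member of $\D$.

\begin{lemma}
\label{lemma:lex}
Let $p\leq1-1/\sqrt2$ and $M=(p+2p^2)/(1-pq)$. If $L\neq\emptyset$ and $\D$ is an initial segment of the lexicographic order on all subsets of $L$, then
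$$p\,\mu(\D)+2q\,\mu(\D^*)\geq p(p+qM).$$
\end{lemma}

\begin{proof}
The bound on $p$ gives $M\leq2p<1$, and the definition of $M$ gives $M-p=2p^2+pqM$. Write $(x,y)=(\mu(\D),\mu(\D^*))$. If $L=\emptyset$, then $(x,y)$ is $(0,1)$ or $(1,0)$.

Otherwise let $a=\min L$. There is an initial segment $\D'$ of the subsets of $L-\{a\}$ such that either $\D=\{S\cup\{a\}:S\in\D'\}$, or $\D$ consists of $\D'$ and all the sets containing $a$. If $(x',y')$ is the pair corresponding to $\D'$, then these two cases give
$$\text{(i)}\ \ (x,y)=(px',\,p+qy'),\qquad\qquad\text{(ii)}\ \ (x,y)=(p+qx',\,py').$$

We first show, by induction on $|L|$, that
\begin{equation}
\label{eq:lex}
x+2y\geq M\qquad\text{and}\qquad qx+2py\geq M-p.
\end{equation}
This is clear for $L=\emptyset$. In case (i), $x+2y\geq2p\geq M$ and
$$qx+2py=2p^2+pq(x'+2y')\geq2p^2+pqM=M-p.$$
In case (ii), $x+2y=p+(qx'+2py')\geq M$. Also, using $q\geq p$ and then $p\geq M-p$,
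$$qx+2py\geq pq+p(qx'+2py')\geq pq+p(M-p)\geq M-p.$$
This proves \eqref{eq:lex}.

Finally, in case (i) we have $px+2qy\geq2pq\geq p\geq p(p+qM)$. In case (ii) we have $px+2qy=p^2+pq(x'+2y')\geq p(p+qM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:asymptotic}]
Suppose the theorem fails. Then there is a sequence of counterexamples $(n,k)$ with $k\to\infty$ and $k/n\to p$, where $p_0<p\leq\frac12$. Along this sequence $\alpha/\binom nk\to p$. More generally, for any fixed $a$ and $b$, the proportion of $k$-sets containing $a$ given elements and avoiding $b$ others tends to $p^aq^b$.

If $p>1-1/\sqrt2$, then the saving in Lemma~\ref{lemma:simple}, divided by $\binom nk$, tends to
$$2p^2q^2+p^3q-pq^3=pq(4p-2p^2-1)>0,$$
a contradiction. So assume $p\leq1-1/\sqrt2$. Since $h(p)>0$, we may fix an integer $\ell\geq1$ with $q^\ell<pq\,h(p)/(1-pq)$.

Let $L=\{5,\dots,\ell+4\}$, and call $F\cap L$ the \emph{type} of $F$. List the subsets of $L$ lexicographically as $S_1,\dots,S_{2^\ell}$, and let $\D_j=\{S_1,\dots,S_j\}$. For each $T$ and each $j\in[2^\ell]$, let $X_{T,j}$ consist of
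\begin{itemize}
\item the vertices whose trace is a proper subset of $T$,
\item the vertices of trace $T$ whose type is not in $\D_{j-1}$, and
\item the vertices whose trace is a single element of $T'$ and whose type is not in $\D_j^*$.
\end{itemize}
Take a root with bag $X_0$, and attach to it three paths, one for each $T$. The bags along the path for $T$ are $X_{T,2^\ell},\dots,X_{T,1}$, in order away from the root. For each vertex $F$ of trace $T'$, attach a leaf to the node of $X_{T,1}$. For each vertex $F$ whose trace has size at least three, attach a leaf to the root. In both cases the leaf bag consists of $F$ and its neighbours.

We check that this is a tree decomposition. The neighbours of such a vertex $F$ lie in the bag to which its leaf is attached. A vertex of trace $T$ and type $S_i$ lies in $X_{T,j}$ exactly when $j\leq i$. Since $\D_j^*$ shrinks as $j$ grows, a vertex of $X_0$ occupies a stretch of each path starting at the root. So every vertex occupies a subtree. An edge not covered by the root or a leaf joins a vertex of trace $T$, say of type $S_i$, to a vertex whose trace is a proper subset of $T'$. The type of the latter vertex is disjoint from $S_i$, and so is not in $\D_i^*$. Thus both ends lie in $X_{T,i}$.

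The proportion of vertices outside $X_{T,j}$ tends to
$$(1-q^2)^2+p^2q^2+p^2q^2\mu(\D_{j-1})+2pq^3\mu(\D_j^*),$$
where the first term counts the vertices meeting both $T$ and $T'$, and the second counts those of trace $T'$. We have $\mu(\D_{j-1})\geq\mu(\D_j)-q^\ell$. By Lemma~\ref{lemma:lex}, the limit is therefore at least
$$(1-q^2)^2+p^2q^2(1+p+qM)-q^\ell=p+\frac{pq\,h(p)}{1-pq}-q^\ell>p,$$
where the equality follows by expanding. Hence, for large $k$, each $X_{T,j}$ omits more than $\alpha$ vertices. So does $X_0$, since $X_0\subseteq X_{T,2^\ell}$. The leaf bags have size $\binom{n-k}{k}+1<\binom{n-1}{k}$. Thus every bag has fewer than $\binom{n-1}{k}$ vertices, a contradiction.
\end{proof}

\section{Cross-Intersecting Families}
\label{section:cross}

In this section and the next we assume $n\geq6k-4$. Since $\alpha=\frac{n-1}{k-1}z$, $z=v+\binom{n-3}{k-3}$ and $w=\frac{n-k-1}{k-2}u$, we have
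\begin{equation}
\label{eq:sizes}
\alpha\geq6z,\qquad z\geq v+u,\qquad w\geq5u.
\end{equation}
We begin with four consequences of Theorem~\ref{theorem:kk}, obtained by the regular bipartite graph argument of \cite{KZ}.

\begin{lemma}
\label{lemma:four}
Let $P$ and $Q$ be cross-intersecting.
\begin{enumerate}[(a)]
\item If $P\subseteq\binom{[n-1]}{k}$, $Q\subseteq\binom{[n-1]}{k-1}$ and $|P|\geq u$, then $|Q|\leq z+2v-\min(|P|,v+w)$.
\item If $P,Q\subseteq\binom{[n-2]}{k-1}$ and $|P|,|Q|\geq u$, then $|P|+|Q|\leq2v$.
\item If $P\subseteq\binom{[n-2]}{k}$, $Q\subseteq\binom{[n-2]}{k-2}$ and $|P|\leq w$, then $|P|+|Q|\leq z$.
\item If $P\subseteq\binom{[n-2]}{k}$, $Q\subseteq\binom{[n-2]}{k-1}$ and $|P|\geq w$, then $|Q|\leq v+w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:kk}, we may assume that $P$ and $Q$ are initial segments. We take traces on $[3]$ in (a) and on $[2]$ in the other parts, so that $n-4$ further elements remain. Disjointness between two copies of $\binom{[n-4]}{k-2}$ is a regular bipartite graph of positive degree, and so has a perfect matching. Consequently, if two disjoint traces each leave $k-2$ elements to be chosen, then distinct members of $P$ with the first trace exclude from $Q$ distinct sets with the second.

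(a) We may assume $|P|\leq v+w=u+2w$. Then $P$ consists of all $u$ sets of trace $\{1,2,3\}$, together with $|P|-u$ sets of trace $\{1,2\}$ or $\{1,3\}$. So $Q$ contains no set of empty trace, and omits at least $|P|-u$ sets of trace $\{3\}$ or $\{2\}$. The number of $(k-1)$-sets of non-empty trace is $z+v+w$. Hence $|Q|\leq z+v+w-(|P|-u)=z+2v-|P|$.

(b) Assume $|P|\leq|Q|$. If $|P|\geq v$, then $P$ includes every $(k-1)$-set containing $1$. So every member of $Q$ contains $1$, and $|P|\leq|Q|\leq v$. Otherwise $P$ consists of all $u$ sets of trace $\{1,2\}$ and $|P|-u$ sets of trace $\{1\}$. So $Q$ contains no set of empty trace, and omits at least $|P|-u$ sets of trace $\{2\}$. Hence $|Q|\leq u+2w-(|P|-u)=2v-|P|$.

(c) Every member of $P$ has trace $\{1,2\}$. So $Q$ omits at least $|P|$ of the $z$ sets in $\binom{[n-2]}{k-2}$.

(d) Here $P$ includes every set of trace $\{1,2\}$. So $Q$ contains no set of empty trace, and $|Q|\leq u+2w=v+w$.
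\end{proof}

For a family $A$, let $A_i$ and $A_{-i}$ consist of the members that contain $i$ and avoid $i$ respectively. Double subscripts impose both conditions; for example, $A_{i,-j}=A_i\cap A_{-j}$. When applying Lemma~\ref{lemma:four} to such families, we delete the elements named in the subscripts from the ground set and from each member.

\begin{proof}[Proof of Theorem~\ref{theorem:stability}]
Call a pair $(A,B)$ \emph{large} if it satisfies the hypotheses of the theorem. By \eqref{eq:sizes}, a large pair satisfies
\begin{equation}
\label{eq:large}
|A|,|B|>z+v+u\qquad\text{and}\qquad|A|+|B|>2z+4v+u.
\end{equation}
Call $i\in[n]$ \emph{good} for $(A,B)$ if $\min(|A_{-i}|,|B_{-i}|)\leq v$. The first claim shows that it suffices to find a good element.

\begin{claim}
\label{claim:gap}
If $i$ is good for a large pair $(A,B)$, then one of $|A_{-i}|,|B_{-i}|$ is less than $u$ and the other is less than $v$.
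\end{claim}

\begin{proof}
Let $x=|A_{-i}|$ and $y=|B_{-i}|$. Assume $x\leq y$, so that $x\leq v$. We apply Lemma~\ref{lemma:four}(a) to $(B_{-i},A_i)$ and to $(A_{-i},B_i)$.

If $y\geq v+w$, then $|A|\leq x+z+v-w\leq z+v+u$, contrary to \eqref{eq:large}. So $y<v+w$. If $x\geq u$, then
$$|A|+|B|\leq(x+z+2v-y)+(y+z+2v-x)=2z+4v,$$
contrary to \eqref{eq:large}. So $x<u$. Finally, if $y\geq v$, then $|A|\leq x+z+v<z+v+u$, contrary to \eqref{eq:large}.
\end{proof}

\begin{claim}
\label{claim:back}
Let $(A,B)$ and $(A',B')$ be large pairs, where the second is the $(I,J)$-shift of the first. If $(A',B')$ has a good element, then so does $(A,B)$.
\end{claim}

\begin{proof}
Let $i$ be good for $(A',B')$. By Claim~\ref{claim:gap} and symmetry, assume $|A'_{-i}|<u$ and $|B'_{-i}|<v$.

If $i\notin I$, then $|A_{-i}|\leq|A'_{-i}|$, so $i$ is good for $(A,B)$. If $|I|\geq2$, then every replaced set contains two fixed elements of $J$ and avoids two fixed elements of $I$. So at most $w$ members of $A$ are replaced, and $|A_{-i}|<u+w=v$. Again $i$ is good.

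It remains to consider $I=\{i\}$ and $J=\{j\}$. Suppose that neither $i$ nor $j$ is good for $(A,B)$. The shift does not affect the sets avoiding both $i$ and $j$, so
$$|A_{-i,-j}|<u\qquad\text{and}\qquad|B_{-i,-j}|<v=w+u.$$
Apply Lemma~\ref{lemma:four}(c) to $(A_{-i,-j},B_{i,j})$. Apply it also to $(B_{-i,-j},A_{i,j})$, after discarding at most $u$ members of $B_{-i,-j}$. This gives
\begin{equation}
\label{eq:outer}
|A_{-i,-j}|+|B_{i,j}|\leq z\qquad\text{and}\qquad|B_{-i,-j}|+|A_{i,j}|\leq z+u.
\end{equation}
We next show that
\begin{equation}
\label{eq:inner}
|A_{i,-j}|+|B_{-i,j}|\leq2v\qquad\text{and}\qquad|A_{-i,j}|+|B_{i,-j}|\leq2v.
\end{equation}
Since $j$ is not good, $|A_{i,-j}|=|A_{-j}|-|A_{-i,-j}|>v-u=w\geq u$. So if $|B_{-i,j}|\geq u$, the first inequality follows from Lemma~\ref{lemma:four}(b). Suppose instead that $|B_{-i,j}|<u$. Since $i$ is not good, $|B_{-i,-j}|>v-u=w$. Lemma~\ref{lemma:four}(d) then gives $|A_{i,-j}|\leq v+w$, and so $|A_{i,-j}|+|B_{-i,j}|<v+w+u=2v$. The second inequality is proved in the same way, with $i$ and $j$ exchanged.

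Adding the inequalities in \eqref{eq:outer} and \eqref{eq:inner} gives $|A|+|B|\leq2z+4v+u$, contrary to \eqref{eq:large}.
\end{proof}

Now apply Lemma~\ref{lemma:shift} repeatedly, starting from the given pair. Every pair produced is large. Each step decreases the sum of the lexicographic positions of the members, so we eventually reach two initial segments. They cannot both have more than $\alpha$ members, since then each would include every $k$-set containing $1$ as well as a set avoiding $1$. So one of them has no member avoiding $1$, and $1$ is good for the final pair. By Claim~\ref{claim:back}, applied backwards along the sequence, the original pair has a good element. Claim~\ref{claim:gap} completes the proof.
\end{proof}

\section{Lower Bound for Treewidth}
\label{section:lower}

The last ingredient says that two small families of comparable size have many common neighbours among the vertices containing $n$. The second case of the proof uses a sampling argument familiar from the work of Bollob\'as and Thomason on thresholds \cite{BT}.

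\begin{lemma}
\label{lemma:common}
Let $D_1,D_2\subseteq\binom{[n-1]}{k}$ be cross-intersecting, with sizes satisfying $1\leq d_1\leq d_2\leq\min(2d_1,v+w)$. Let $R$ be the family of $(k-1)$-sets in $[n-1]$ that are disjoint from some member of $D_1$ and from some member of $D_2$. Then $|R|\geq d_1+d_2$.
\end{lemma}

\begin{proof}
First suppose $d_1\geq u$. By Lemma~\ref{lemma:four}(a), for $j=1,2$, at most $z+2v-d_j$ of the $\alpha$ sets in $\binom{[n-1]}{k-1}$ meet every member of $D_j$. By \eqref{eq:sizes},
$$|R|\geq\alpha-2z-4v+d_1+d_2\geq d_1+d_2.$$

Now suppose $d_1<u$. Call a subset of $[n-1]$ \emph{free} if it is disjoint from some member of $D_1$ and from some member of $D_2$. Let $\phi$ be the proportion of $(4k-4)$-sets in $[n-1]$ that are free. We estimate $\phi$ by sampling such a set in two ways.

First choose $(E_1,E_2)$ uniformly among the ordered pairs of intersecting $k$-sets in $[n-1]$. At least $n-2k\geq4k-4$ elements of $[n-1]$ lie outside $E_1\cup E_2$. Choose a $(4k-4)$-set $W$ uniformly from these elements. By symmetry $W$ is uniformly distributed, and it is free whenever $(E_1,E_2)\in D_1\times D_2$. Every pair in $D_1\times D_2$ is intersecting, so $\phi\geq d_1d_2/\binom{n-1}{k}^2$.

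Alternatively, choose four $(k-1)$-sets in $[n-1]$ uniformly and independently, and then choose $W$ uniformly among the $(4k-4)$-sets in $[n-1]$ containing all four. Again $W$ is uniformly distributed. If $W$ is free, then all four sets lie in $R$. So $\phi\leq(|R|/\alpha)^4$.

Combining the two estimates gives $|R|^4\geq K^2d_1d_2$, where $K=\alpha^2/\binom{n-1}{k}=\frac{k}{n-k}\alpha$. Now
$$\frac Ku=\frac{k(n-1)(n-2)(n-3)}{(k-1)(k-2)(n-k)^2}\geq\frac{(n-2)^3}{(k-2)(n-k)^2}\geq\frac{27}{4}.$$
The first inequality is equivalent to $(n-2)^2\geq k$. The second is the AM-GM inequality for $k-2$, $\frac{n-k}{2}$ and $\frac{n-k}{2}$. Since $d_1\leq d_2\leq2d_1$, we have $(d_1+d_2)^2\leq\frac92d_1d_2$ and $(d_1+d_2)^2\leq 9d_1^2<9u^2$. Therefore
$$(d_1+d_2)^4\leq\tfrac{81}{2}u^2d_1d_2\leq\left(\tfrac{27}{4}\right)^2u^2d_1d_2\leq K^2d_1d_2\leq|R|^4,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
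The upper bound is from \cite{HW}. It is given by a central bag containing the vertices that avoid $n$, with one leaf bag for each remaining vertex and its neighbours.

For the lower bound, suppose $\tw(G)\leq\binom{n-1}{k}-2$, and let $\mathcal X$ be given by Lemma~\ref{lemma:sep}. Then every $X\in\mathcal X$ omits more than $\alpha$ vertices.

Take a $V(G)$-balanced separation $(A_0,X_0,B_0)$ with $X_0\in\mathcal X$. The families $A_0$ and $B_0$ satisfy the hypotheses of Theorem~\ref{theorem:stability}. So some element, which we may take to be $n$, is avoided by fewer than $u+v$ members of $A_0\cup B_0$. That is, $|Z-X_0|<u+v$, where $Z=\binom{[n-1]}{k}$.

By Lemma~\ref{lemma:sep} again, there is a $Z$-balanced separation $(A,X,B)$ with $X\in\mathcal X$ and $|Z-X|<2(u+v)$. Let $D_1=A\cap Z$ and $D_2=B\cap Z$ have sizes $d_1$ and $d_2$, where we may assume $d_1\leq d_2$. These families are cross-intersecting, and $d_2\leq2d_1$ by balance. Since $|A\cup B|>\alpha$, some member of $A\cup B$ avoids $n$, and so $d_1\geq1$. Moreover,
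$$d_2\leq\tfrac23|Z-X|<\tfrac43(u+v)\leq v+w,$$
where the last inequality is equivalent to $5u\leq2w$.

By Lemma~\ref{lemma:common}, at least $d_1+d_2$ of the $\alpha$ vertices containing $n$ have a neighbour in $A$ and a neighbour in $B$. All such vertices lie in $X$. Hence
$$|A\cup B|\leq\bigl(\alpha-(d_1+d_2)\bigr)+d_1+d_2=\alpha,$$
a contradiction.
\end{proof}

\section{Open Questions}
\label{section:open}

Let $n_0(k)$ be the least integer such that $\tw(\Kneser(n,k))=\binom{n-1}{k}-1$ for all $n\geq n_0(k)$. Harvey and Wood \cite{HW} showed that $n_0(2)=6$. For $k\geq3$ we have proved that
$$3k+1\leq n_0(k)\leq6k-4,\qquad\text{and}\qquad n_0(k)\geq(c_0-o(1))k\ \text{ as }k\to\infty.$$
The exact value of $n_0(k)$ remains open. For $k=3$, the undecided cases are $10\leq n\leq13$. We suspect that the construction in Section~\ref{section:upper} is asymptotically best possible.

\begin{conjecture}
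$n_0(k)/k\to c_0$ as $k\to\infty$.
\end{conjecture}

A proof would need more than a wider range in Theorem~\ref{theorem:stability}. Consider the $k$-sets with at least two elements in $[4]$. When $k$ is large and $n\leq4.3k$, there are more than $\alpha$ of them, and they split into two cross-intersecting families of size greater than $\alpha/3$ for which the conclusion of that theorem fails. So tree decompositions passing through this configuration would have to be analysed separately.

\end{document}
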